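\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{{\mathbb{R}^N}}
\newcommand{\RT}{{\mathbb{R}^3}}
\newcommand{\HN}{H^1(\RN)}
\newcommand{\Hr}{H^1_r(\RN)}
\newcommand{\D}{{\mathcal D}^{1,2}(\RT)}
\newcommand{\irn}{\int_{\RN}}
\newcommand{\irt}{\int_{\RT}}
\newcommand{\n}{\nabla}
\newcommand{\s}{\sigma}
\newcommand{\g}{\gamma}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{\bf A short proof of multiplicity\\ for perturbed Berestycki--Lions functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Azzollini, d'Avenia and Pomponio showed that suitable small perturbations, local or nonlocal, of the Berestycki--Lions functional have any prescribed number of radial critical points. We give a short proof of their theorem. We cap the coercive part of the functional at a large height; this restores the Cerami condition, so that the ordinary symmetric min-max principle applies. The scaling hypothesis on the perturbation turns out to be unnecessary.
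\end{abstract}

\section{Introduction}

Let $N\ge3$ and $2^*=2N/(N-2)$. By a classical result of Berestycki and Lions \cite{BL1,BL2}, the equation $-\Delta u=g(u)$ has infinitely many radial solutions in $\HN$ as soon as
\begin{enumerate}[label=(g\arabic*), ref=(g\arabic*)]
\item\label{g1} $g:\R\to\R$ is continuous and odd;
\item\label{g2} $-\infty<\liminf_{s\to0^+}g(s)/s\le\limsup_{s\to0^+}g(s)/s=-m<0$;
\item\label{g3} $\limsup_{s\to+\infty}g(s)/s^{2^*-1}\le0$;
\item\label{g4} the primitive $G(s)=\int_0^sg$ is positive at some $\zeta>0$.
\end{enumerate}
Azzollini, d'Avenia and Pomponio \cite{ADP} studied how much of this multiplicity survives when the energy $I(u)=\frac12\irn|\n u|^2-\irn G(u)$ is replaced by
\[
I_q(u)=\frac12\irn|\n u|^2+qR(u)-\irn G(u),\qquad u\in\HN,
\]
with $q>0$ small. In this abstract setting \ref{g3} is strengthened to
\begin{enumerate}[label=(g\arabic*)$'$, ref=(g\arabic*)$'$, start=3]
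\item\label{g3'} $\lim_{s\to+\infty}g(s)/s^{2^*-1}=0$.
\end{enumerate}
Our assumptions on the perturbation are:
\begin{enumerate}[label=(H\arabic*), ref=(H\arabic*)]
\item\label{h1} $R\in C^1(\HN,\R)$ and $R(-u)=R(u)\ge0$ for all $u$;
\item\label{h2} $R'(u)[u]$ is bounded from above on bounded sets;
\item\label{h3} $\limsup_jR'(u_j)[u-u_j]\le0$ whenever the $u_j$ are radial and $u_j\rightharpoonup u$ in $\HN$;
\item\label{h4} $R(u\circ Q)=R(u)$ for all $u$ and all $Q\in O(N)$.
\end{enumerate}
In \cite{ADP}, $R$ is a finite sum of functionals $R_i$, each of which satisfies \ref{h1}, \ref{h4}, \ref{h3} (also for nonradial sequences), a bound $R_i'(u)[u]\le C\|u\|^{\delta_i}$ with $\delta_i>0$, and a scaling law
\begin{equation}\label{scal}
R_i(u(\cdot/t))=t^{\alpha_i}R_i(t^{\beta_i}u),\qquad t>0.
\end{equation}
Any such sum satisfies \ref{h1}--\ref{h4}. Hence the following statement contains \cite[Theorem 1.1]{ADP}.

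\begin{theorem}\label{main}
Assume \ref{g1}, \ref{g2}, \ref{g3'}, \ref{g4} and \ref{h1}--\ref{h4}, and let $h\ge1$ be an integer. There is $q(h)>0$ such that, whenever $0\le q<q(h)$, $I_q$ has $h$ pairs $\pm u_1,\dots,\pm u_h$ of nontrivial radial critical points in $\HN$, with $0<I_q(u_1)<\dots<I_q(u_h)$.
\end{theorem}

The difficulty, already for $q=0$, is that the hypotheses on $g$ give no evident bound on Palais--Smale sequences. For $q=0$ it has been overcome by working on a constraint (\cite{BL2} and Mederski \cite{M}), by adding a dilation variable (Hirata, Ikoma and Tanaka \cite{HIT}, after Jeanjean \cite{J0}), and by a symmetric version of the monotonicity trick of Struwe \cite{Sw} and Jeanjean \cite{J} (Jeanjean and Lu \cite{JL}). For the abstract perturbed problem, the only proof we know is the one in \cite{ADP}. There $R$ is multiplied by a cut-off function of the norm, as in \cite{BB,JC}, and the functional is lifted to $\R\times\Hr$ by means of \eqref{scal}. The divergence of the min-max levels, and the existence of Palais--Smale sequences which almost satisfy a Pohozaev identity, are taken over from \cite{HIT}. These sequences are then bounded by estimating that identity term by term.

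We use a single modification of the functional instead. We write $I_q=A_q-B$, where $A_q$ is coercive and contains the perturbation, while $B$ is compact and satisfies $0\le B(u)\le B'(u)[u]$. We then study
\[
\varphi(A_q(u))-B(u),
\]
where $\varphi$ is the identity up to a large height $T$ and is constant beyond $T+1$. Outside a bounded set this functional is a constant minus $B$, so its Cerami sequences at levels below $T$ are bounded for a trivial reason. To remove $\varphi$ we need the Pohozaev identity only for an exact radial solution of a local equation, where it is a one-line computation. Thus there is no extra variable, no special Palais--Smale sequence, no differentiation of min-max levels, and no Pohozaev identity involving $R$. Beyond basic functional analysis, we use only the compact embedding of radial functions, the Borsuk--Ulam theorem and the standard deformation argument, which we recall. No existence result for $q=0$ is used; the theorem of \cite{BL2} is reproved along the way.

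Several ingredients are borrowed. The splitting of $g$ is a monotone variant of the one in \cite{BL1}. The min-max class is that of \cite{HIT,ADP}, and its boundary map is a closed-form version of the idea of \cite[Theorem 10]{BL2}, namely to use functions close to $\pm\zeta$ on most of a ball. The lower bound on the levels is the usual one from the symmetric mountain pass and fountain theorems \cite{AR,Ba}. Truncating, and then removing the truncation by an a priori estimate, is the general scheme of \cite{BB,JC,ADP}; see \cite{HZZ} for a recent use, with energy levels separated uniformly in a parameter. Finally, critical points of the capped functional solve $\lambda A_q'(u)=B'(u)$ with $\lambda\le1$. This relates the method to the monotonicity trick, to Schechter's bounded mountain pass lemma \cite{Sc} and to Lucia's deformation lemma \cite{L}. We have not seen the cap on $A_q$ used in this way before.

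For completeness we also recover the two applications given in \cite{ADP}. They concern the Schr\"odinger--Maxwell system
\begin{equation}\label{SM}
-\Delta u+q\phi u=g(u),\qquad-\Delta\phi=qu^2\qquad\hbox{in }\RT,
\end{equation}
and, for a fixed $p>0$, the Kirchhoff equation
\begin{equation}\label{K}
-\Big(p+q\irn|\n u|^2\Big)\Delta u=g(u)\qquad\hbox{in }\RN.
\end{equation}

\begin{theorem}[\cite{ADP}]\label{main2}
Assume \ref{g1}--\ref{g4} with $N=3$, and let $h\ge1$. If $q>0$ is small enough, \eqref{SM} has at least $h$ pairs of radial solutions $(\pm u,\phi)\in H^1(\RT)\times\D$.
\end{theorem}

\begin{theorem}[\cite{ADP}]\label{main3}
Assume \ref{g1}--\ref{g4}, and let $h\ge1$. If $q>0$ is small enough, \eqref{K} has at least $h$ pairs of radial solutions $\pm u\in\HN$.
\end{theorem}

Section \ref{abs} contains the whole proof of Theorem \ref{main}. Theorems \ref{main2} and \ref{main3} are deduced in Section \ref{app}.

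\begin{center}
{\bf NOTATION}
\end{center}
\begin{itemize}
\item $\|\cdot\|_s$ is the norm of $L^s(\RN)$. On $\HN$ we use the Hilbert norm $\|u\|^2=\irn|\n u|^2+\frac m2u^2$, with scalar product $\langle\cdot,\cdot\rangle$.
\item $\Hr$ is the subspace of radial functions. It embeds compactly in $L^s(\RN)$ for $2<s<2^*$, see \cite{Str}.
\item $\D$ is the space of $\phi\in L^6(\RT)$ with $\n\phi\in L^2(\RT)$.
\item $D_n$ is the closed unit ball of $\R^n$, and $S^{n-1}$ is its boundary.
\item $C,C'$ stand for positive constants whose value is irrelevant.
\end{itemize}

\section{The abstract result}\label{abs}

For $s\ge0$ put
\[
g_1(s)=\max_{0\le t\le s}\Big(g(t)+\frac m2t\Big),\qquad g_2(s)=g_1(s)-g(s)-\frac m2s,
\]
and let $g_1,g_2$ be odd on $\R$. Both are continuous. The function $g_1$ is nondecreasing, vanishes near $0$ by \ref{g2}, and is $o(|s|^{2^*-1})$ at infinity by \ref{g3'}. With $G_i(s)=\int_0^sg_i$, we therefore have
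\begin{gather}
0\le G_1(s)\le g_1(s)s\le C|s|^{2^*},\label{eq:g1}\\
g_2(s)s\ge0,\qquad|g_2(s)|\le C(|s|+|s|^{2^*-1}).\label{eq:g2}
\end{gather}
Accordingly $I_q=A_q-B$, where
\[
A_q(u)=\frac12\|u\|^2+\irn G_2(u)+qR(u),\qquad B(u)=\irn G_1(u)
\]
are even and of class $C^1$. By \ref{h4}, the gradient of $I_q$ at a radial function is radial. So it suffices to find critical points of the restriction of $I_q$ to $\Hr$, and we work in this space from now on, always with $q\ge0$.

By \ref{h1}, \eqref{eq:g1}, \eqref{eq:g2} and the Sobolev inequality, there is $C_0=C_0(N,g)$ such that
\begin{equation}\label{eq:AB}
A_q(u)\ge\frac12\|u\|^2,\qquad0\le B(u)\le B'(u)[u]\le C_0\|\n u\|_2^{2^*}.
\end{equation}
Moreover,
\begin{equation}\label{eq:comp}
u_j\rightharpoonup u\hbox{ in }\Hr\quad\Longrightarrow\quad B'(u_j)[u_j-u]\to0.
\end{equation}
Indeed, fix $\nu\in(2,2^*)$. For each $\eps>0$ we have $|g_1(s)|\le\eps|s|^{2^*-1}+C_\eps|s|^{\nu-1}$. H\"older's inequality gives $|B'(u_j)[u_j-u]|\le C\eps+CC_\eps\|u_j-u\|_\nu$, and $\|u_j-u\|_\nu\to0$ by the compact embedding.

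Given $T>0$, choose $\varphi\in C^1([0,+\infty))$ with
\[
0\le\varphi'\le1,\qquad\varphi(s)=s\ \hbox{ for }s\le T,\qquad\varphi'(s)=0\ \hbox{ for }s\ge T+1,
\]
and define the even $C^1$ functional
\[
I_q^T(u)=\varphi(A_q(u))-B(u).
\]
Then $I_q^T\le I_q$ everywhere, and $I_q^T=I_q$ on the open set $\{A_q<T\}$.

We start with the geometry, which involves neither $q$ nor $T$.

\begin{lemma}\label{le:geo}
For every $a>0$ there are $n\ge2$ and an odd continuous map $\g_0:D_n\to\Hr$ such that
\begin{enumerate}[label=(\roman*)]
\item $I(\g_0(\s))\le-1$ for all $\s\in S^{n-1}$;
\item the image of every map in the class
\begin{equation}\label{eq:Gamma}
\Gamma=\{\g\in C(D_n,\Hr)\mid\g\hbox{ is odd and }\g=\g_0\hbox{ on }S^{n-1}\}
\end{equation}
contains a point $u$ with $\frac12\|u\|^2=a+1$ and $B(u)\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r=\sqrt{2(a+1)}$ and let $\{e_k\}_{k\ge1}$ be an orthonormal basis of $\Hr$. There is $n\ge2$ such that
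\begin{equation}\label{eq:tail}
\|u\|=r,\quad u\perp e_1,\dots,e_{n-1}\quad\Longrightarrow\quad B(u)\le1.
\end{equation}
Otherwise we would find $u_j\rightharpoonup0$ with $1<B(u_j)\le B'(u_j)[u_j]$, contradicting \eqref{eq:comp}.

For $\s\in\R^n$ set
\[
P_\s(x)=\big((1-|x|^2)^+\big)^2\sum_{k=1}^n\s_k|x|^{2k-2},\qquad w_\s=\zeta\tanh P_\s.
\]
The map $\s\mapsto w_\s$ is odd and continuous into the radial $C^1$ functions supported in $\{|x|\le1\}$, hence into $\Hr$. Suppose that $|\s^j|\to\infty$ and $\s^j/|\s^j|\to\tau$. Since $P_\tau\ne0$ a.e.\ in the unit ball, $|w_{\s^j}|\to\zeta$ a.e.\ there. As $G$ is even, dominated convergence and the compactness of $S^{n-1}$ yield
\[
\lim_{|\s|\to\infty}\irn G(w_\s)=G(\zeta)\,\mathrm{meas}\{|x|\le1\}>0.
\]
Fix $\ell,\delta>0$ with $\irn G(w_\s)\ge\delta$ for $|\s|=\ell$, and put $\g_0(\s)=w_{\ell\s}(\cdot/t)$. Uniformly for $\s\in S^{n-1}$,
\[
I(\g_0(\s))\le Ct^{N-2}-\delta t^N,\qquad\|\g_0(\s)\|^2\ge C't^N.
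\]
We fix $t$ so large that (i) holds and $\|\g_0\|>r$ on $S^{n-1}$.

If $\g\in\Gamma$, then $\Omega=\{\s\in D_n\mid\|\g(\s)\|<r\}$ is a bounded symmetric open neighbourhood of $0$ in $\R^n$, and $\|\g\|=r$ on $\partial\Omega$. By the Borsuk--Ulam theorem, every odd continuous map $\partial\Omega\to\R^{n-1}$ has a zero. Applying this to $\s\mapsto(\langle\g(\s),e_k\rangle)_{k<n}$ and using \eqref{eq:tail}, we get (ii).
\end{proof}

The next statement is the standard min-max principle in Cerami's form (see \cite{BBF}). We recall its proof.

\begin{lemma}\label{le:mm}
Let $J\in C^1(\Hr,\R)$ be even, let $\Gamma$ be as in \eqref{eq:Gamma}, and suppose that
\[
c:=\inf_{\g\in\Gamma}\max_{D_n}J\circ\g>\max_{S^{n-1}}J\circ\g_0.
\]
Then there is a sequence $\{u_j\}_j$ with $J(u_j)\to c$ and $(1+\|u_j\|)\|J'(u_j)\|\to0$.
\end{lemma}

\begin{proof}
If not, for some $\eps>0$ the set $U=\{|J-c|<2\eps\}$ misses $\g_0(S^{n-1})$, and $(1+\|u\|)\|J'(u)\|\ge\eps$ on $U$. A partition of unity gives a locally Lipschitz field $X$ on $U$ with $J'(u)[X(u)]\le-1$ and $\|X(u)\|\le2(1+\|u\|)/\eps$. Replace $X$ by its odd part, and multiply it by a smooth cut-off function of $J$, supported in $(c-2\eps,c+2\eps)$ and equal to $1$ on $[c-\eps,c+\eps]$. The resulting field grows at most linearly, so its flow is global. At time $2\eps$ the flow is odd, fixes $\g_0(S^{n-1})$ pointwise, and maps $\{J\le c+\eps\}$ into $\{J\le c-\eps\}$. This contradicts the definition of $c$.
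\end{proof}

The purpose of the cap is the following compactness property.

\begin{lemma}\label{le:C}
Let $b<T$ and $q_j\to q\in[0,+\infty)$, and suppose that
\[
I^T_{q_j}(u_j)\le b,\qquad(1+\|u_j\|)\,\|(I^T_{q_j})'(u_j)\|\to0.
\]
Then a subsequence of $\{u_j\}_j$ converges in $\Hr$ to a critical point $u$ of $I^T_q$, and $\varphi'(A_q(u))>0$.
\end{lemma}

\begin{proof}
Put $\lambda_j=\varphi'(A_{q_j}(u_j))\in[0,1]$, so that
\begin{equation}\label{eq:der}
(I^T_{q_j})'(u_j)=\lambda_jA_{q_j}'(u_j)-B'(u_j).
\end{equation}
If $\lambda_j>0$, then $\frac12\|u_j\|^2\le A_{q_j}(u_j)<T+1$, and so $A_{q_j}'(u_j)[u_j]\le C$ by \eqref{eq:g2} and \ref{h2}. If $\lambda_j<1$, then $\varphi(A_{q_j}(u_j))\ge T$, and so, by \eqref{eq:AB},
\[
0<T-b\le B(u_j)\le B'(u_j)[u_j]=\lambda_jA'_{q_j}(u_j)[u_j]+o(1)\le C\lambda_j+o(1).
\]
Therefore $\liminf_j\lambda_j>0$, and in particular $\{u_j\}_j$ is bounded.

Along a subsequence, $u_j\to u$ weakly and a.e. Test \eqref{eq:der} with $u_j-u$, use \eqref{eq:comp} and divide by $\lambda_j$. Since $\langle u,u_j-u\rangle\to0$, we obtain
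\[
\|u_j-u\|^2+\irn g_2(u_j)(u_j-u)+q_jR'(u_j)[u_j-u]\to0.
\]
The third term has nonnegative lower limit by \ref{h3}. So has the second, by Fatou's lemma: its integrand tends to $0$ a.e., and by \eqref{eq:g2} it is nonnegative where $|u_j|\ge|u|$ and at least $-C(u^2+|u|^{2^*})$ elsewhere. Hence $u_j\to u$ strongly, and the remaining assertions follow by continuity.
\end{proof}

Now we show that critical points of bounded energy do not feel the cap.

\begin{proposition}\label{pr:T}
Let $b>0$ and
\begin{equation}\label{eq:T}
T>b+1+C_0\big(N(b+1)\big)^{2^*/2}.
\end{equation}
For all sufficiently small $q\ge0$, every critical point $u$ of $I^T_q$ with $I_q^T(u)\le b$ satisfies $A_q(u)<T$.
\end{proposition}

\begin{proof}
Suppose that this fails along a sequence $q_j\to0$. Lemma \ref{le:C} then provides a critical point $u$ of $I_0^T$ with
\[
I_0^T(u)\le b,\qquad A_0(u)\ge T,\qquad\lambda:=\varphi'(A_0(u))\in(0,1].
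\]
Since $\lambda>0$, we have $A_0(u)<T+1\le\varphi(A_0(u))+1$, whence $I(u)\le b+1$.

The relation $\lambda A_0'(u)=B'(u)$ reads $-\Delta u=f(u)$, where $f=g+(\lambda^{-1}-1)g_1$ has primitive $F=G+(\lambda^{-1}-1)G_1\ge G$. As a function of $\rho=|x|>0$, $u$ is then of class $C^2$ and solves $u''+\frac{N-1}\rho u'+f(u)=0$. Hence $E(\rho)=\rho^N\big(\frac12u'^2+F(u)\big)$ satisfies
\[
E'(\rho)=\rho^{N-1}\Big(NF(u)-\frac{N-2}2u'^2\Big).
\]
Both $E'$ and $E/\rho$ are integrable on $(0,+\infty)$, so $E$ tends to $0$ at both ends. Integrating, we get the Pohozaev identity
\[
\frac{N-2}{2N}\|\n u\|_2^2=\irn F(u).
\]
As $F\ge G$, it follows that $\frac1N\|\n u\|_2^2\le I(u)\le b+1$. By \eqref{eq:AB},
\[
T\le A_0(u)=I(u)+B(u)\le b+1+C_0\big(N(b+1)\big)^{2^*/2},
\]
which contradicts \eqref{eq:T}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We claim that for every $a>0$ there is $b(a)>a$ such that, for all sufficiently small $q\ge0$, $I_q$ has a critical point in $\Hr$ with level in $[a,b(a)]$.

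Take $\g_0$ and $\Gamma$ from Lemma \ref{le:geo}, and put $b=b(a)=1+\max_{D_n}I\circ\g_0$. By (ii) applied to $\g_0$ and by \eqref{eq:AB}, $b\ge a+1$. Fix $T$ as in \eqref{eq:T}. Let $q$ be so small that Proposition \ref{pr:T} applies and that $qR\le1$ on the compact set $\g_0(D_n)$. Then $I_q^T\circ\g_0\le I\circ\g_0+1$, which is at most $b$ on $D_n$ and at most $0$ on $S^{n-1}$. On the other hand, at a point $u$ as in (ii) we have $I^T_q(u)\ge\varphi(a+1)-1=a$. Thus
\[
\max_{S^{n-1}}I_q^T\circ\g_0\le0<a\le c:=\inf_{\g\in\Gamma}\max_{D_n}I^T_q\circ\g\le b.
\]
By Lemma \ref{le:mm}, and Lemma \ref{le:C} with $q_j=q$ and $b+1$ in place of $b$, $I_q^T$ has a critical point at level $c$. By Proposition \ref{pr:T} it lies in $\{A_q<T\}$, so it is a critical point of $I_q$ at level $c$. The claim is proved.

Now let $a_1=2$ and $a_{k+1}=b(a_k)+1$. For all sufficiently small $q\ge0$, $I_q$ has a radial critical point $u_k$ with level in each of the disjoint intervals $[a_k,b(a_k)]$, $k=1,\dots,h$. None of them is $0$, because $I_q(0)=qR(0)\le1$. Since $I_q$ is even, the $-u_k$ are critical points too.
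\end{proof}

\section{Some applications}\label{app}

In both applications we may assume \ref{g3'}, by the usual reduction from \cite{BL1}. If $g>0$ on $[\zeta,+\infty)$, then \ref{g3} already implies \ref{g3'}. Otherwise, pick $s_0\ge\zeta$ with $g(s_0)\le0$, and replace $g(s)$ by $g(\pm s_0)$ for $\pm s\ge s_0$. The new function satisfies \ref{g1}, \ref{g2}, \ref{g3'} and \ref{g4}. If $u$ solves the modified version of \eqref{K}, or of \eqref{SM} with $\phi\ge0$, testing with $(\pm u-s_0)^+$ gives $|u|\le s_0$. So $u$ solves the original problem.

\subsection{The Schr\"odinger--Maxwell system}

We use the reduction of Benci and Fortunato \cite{BF}. For $u\in H^1(\RT)$, let $\psi_u=\frac1{4\pi|x|}*u^2\ge0$ be the solution in $\D$ of $-\Delta\psi=u^2$. The Sobolev and H\"older inequalities give $\|\psi_u\|_6\le C\|u\|_{12/5}^2$. The continuous quartic form $R(u)=\frac14\irt\psi_uu^2$ satisfies \ref{h1} and \ref{h4}, and
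\[
|R'(u)[v]|=\Big|\irt\psi_uuv\Big|\le C\|u\|_{12/5}^3\|v\|_{12/5}.
\]
This gives \ref{h2}. It also gives \ref{h3}, because $H^1_r(\RT)$ embeds compactly in $L^{12/5}(\RT)$. If $u$ is a radial critical point of $I_{q^2}$, then $(\pm u,q\psi_u)$ are radial solutions of \eqref{SM}. Theorem \ref{main2} now follows from Theorem \ref{main}.

\subsection{The Kirchhoff equation}

After dividing \eqref{K} by $p$, we may suppose that $p=1$. Its solutions are then the critical points of $I_q$ with $R(u)=\frac14\|\n u\|_2^4$. Conditions \ref{h1}, \ref{h2} and \ref{h4} are clear. If $u_j\rightharpoonup u$, then
\[
R'(u_j)[u-u_j]=\|\n u_j\|_2^2\irn\n u_j\cdot\n(u-u_j)\le\|\n u_j\|_2^2\irn\n u\cdot\n(u-u_j)\to0.
\]
So \ref{h3} holds, and Theorem \ref{main3} follows.

\begin{remark}
Since \eqref{scal} is not required, Theorem \ref{main} also covers $R(u)=\irn Wu^2$ for any bounded radial $W\ge0$. For $N=3$ it covers $R(u)=\irt(K*u^2)u^2$ for any measurable radial kernel with $0\le K\le C/|x|$, such as $e^{-|x|}/|x|$ or $(1-e^{-|x|})/|x|$. The verifications are the same as for the Kirchhoff term and the Schr\"odinger--Maxwell term, respectively.
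\end{remark}

\end{document}
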